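# The complete 8π dichotomy for a radial chemotaxis–haptotaxis system with tissue remodeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial solutions of the minimal chemotaxis–haptotaxis system with logistic tissue remodeling in a disk. If the cell mass is at most $8\pi/\chi$, every solution is global and uniformly bounded, for every remodeling rate and every tissue profile. At each larger mass, data concentrated at scale $\varepsilon$ blow up at a time comparable to $\varepsilon^2$, again for every remodeling rate and tissue profile. This removes both restrictions in a recent theorem of Mao and Xiang, replaces their logarithmic lifespan bound by the sharp order, and settles the critical mass. Boundedness at the critical mass appears to be new even for the fully parabolic Keller–Segel system.

## 1. Introduction

Let $\Omega=B_R\subset\mathbb R^2$, $\chi>0$ and $\xi,\eta\ge0$. We consider
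$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),\\
v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-w),
\end{cases}\tag{1.1}
$$
with homogeneous Neumann conditions. Data $(u_0,v_0,w_0)$ are *admissible* if they are radial, nonnegative, of class $C^{2+\vartheta}(\overline\Omega)$, satisfy the Neumann conditions, and $u_0\not\equiv0$. Put
$$m=\int_\Omega u_0,\qquad m_c=\frac{8\pi}{\chi},\qquad K=\max\{1,\|w_0\|_\infty\}.$$

Admissible data generate a unique maximal classical solution on an interval $[0,T)$ ([JX, Lemma 2.1], [MX, Lemma 2.1]). It is radial, has mass $m$, and satisfies $u,v>0$ and $0\le w\le K$ for $t>0$. If $T<\infty$, then $\|u\|_\infty+\|v\|_{W^{1,\infty}}$ is unbounded. By parabolic smoothing, so is $\|u\|_\infty$.

### Previous results

For the Keller–Segel system ($w\equiv0$), radial solutions with $m<m_c$ are bounded by Nagai, Senba and Yoshida [NSY]. Finite-time blow-up above $m_c$ goes back to Herrero and Velázquez [HV]; see Mizoguchi [M2] for the plane. At $m=m_c$, global existence on the plane was proved by Mizoguchi [M1] for radial data and by Hosono [H1] in general. Hosono notes that no corresponding result is known for the Neumann problem. Wang, Wang and Yang [WWY] leave the long-time behavior at the critical mass in a disk open.

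For (1.1), Jin and Xiang [JX] proved global existence in planar domains for $m<4\pi/\chi$, and boundedness for small $\eta$. The best radial results are those of Mao and Xiang [MX]:

* If $m<m_c$, the solution is global. It is bounded, and converges exponentially, **provided $\eta<\eta^0$**, for an explicit $\eta^0<m/|\Omega|$.
* If $m>m_c$, certain data concentrated at scale $\varepsilon$ blow up with $T\le C|\ln\varepsilon|^{-1/3}$, **provided $w_0(0)=0$**.

They point out that these results do not give a mass dichotomy for arbitrary tissue data and remodeling rates.

### New results

**Theorem 1.** *Let $m\le m_c$. For all $\xi,\eta\ge0$ and all admissible data, $T=\infty$ and*
$$\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_\infty\big)<\infty.\tag{1.2}$$

The gradient of $w$ cannot be included in (1.2). Take $\xi=0$, $u_0=v_0\equiv\bar u<\eta$, and $w_0\not\equiv0$ with a zero. Then $w$ converges to the discontinuous function $(1-\bar u/\eta)\mathbf 1_{\{w_0>0\}}$.

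**Theorem 2.** *Let $m>m_c$ and $B\ge1$. There are $\varepsilon_0,c,C>0$, depending only on $R,\chi,\xi,\eta,m,B$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let admissible data of mass $m$ satisfy*
$$u_0\le B\varepsilon^{-2},\qquad \int_\Omega u_0\ln_+\frac{|x|}{\varepsilon}\le B,\qquad \|(1-\Delta)v_0-u_0\|_\infty+\|w_0\|_{C^1}\le B.\tag{1.3}$$
*Assume also one of the following:*

*(a) $|x||\nabla u_0|\le Bu_0$ in $\Omega$, and $u_0\ge B^{-1}\varepsilon^{-2}$ in $B_\varepsilon$;*

*(b) $w_0(0)=0$.*

*Then $c\varepsilon^2\le T\le C\varepsilon^2$ and $\limsup_{t\to T}\|u(t)\|_\infty=\infty$.*

Case (b) contains the data of [MX] and determines the order of their lifespan. Case (a) allows every admissible $w_0$, once $B$ is large. An example, with $r=|x|$ and $c_\varepsilon$ normalizing the mass, is
$$u_0=c_\varepsilon\,\varepsilon^2\Big(\varepsilon^2+r^2-\frac{r^4}{2R^2}\Big)^{-2},\qquad v_0=(1-\Delta)^{-1}u_0 .$$

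Hence, for any fixed $\xi,\eta,w_0$, **all radial solutions of mass $m$ are global and bounded if $m\le8\pi/\chi$, and some blow up in finite time if $m>8\pi/\chi$.**

### Method

The main tool is a scale-invariant Harnack inequality that needs no control of $\nabla w$ for $t>0$ (Section 3). At the critical mass, it prevents the mass away from the origin from decaying faster than a fixed exponential. A virial–energy functional shows that persistent concentration would force faster decay (Section 5). For blow-up, the Harnack inequality yields a pointwise lower bound for $u$ near the origin, which lets the dissipation absorb the energy produced by the tissue (Section 6).

Several ingredients come from earlier work:

* The potentials $\Phi,\Psi$, the variable $we^{-\Psi}$ and the identity (2.12) are from [MX]. The substitution $ue^{-\xi w}$ is standard for haptotaxis.
* Blow-up through a superlinear energy–dissipation inequality follows Winkler [W2]. The virial method goes back to Nagai [N].
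* Hosono [H2] bounds the subcritical radial entropy by the dissipation, as we do in Section 4.
* Fuhrmann, Lankeit and Winkler [FLW] used the stabilizing effect of signal degradation near $8\pi$ in a parabolic–elliptic model.

## 2. Preliminaries

Integrals without a differential are taken with respect to $dx$, over $\Omega$ unless indicated. Integrals in $dr$ without limits are over $(0,R)$. Let $A=1-\Delta$ with Neumann conditions, and put
$$\ell(r)=\ln\frac{eR}{r},\qquad \Phi=A^{-1}u,\qquad \Psi=A^{-1}v .$$
In this section, constants depend only on the parameters, on $m$, and on a bound for $\|Av_0\|_1+\|w_0\|_{C^1}$.

**The signal.** With $g(t)=u(t)$ for $t>0$ and $g(t)=Av_0$ for $t\le0$,
$$v(t)=\int_0^\infty e^{-\tau}e^{\tau\Delta}g(t-\tau)\,d\tau.\tag{2.1}$$
We use the standard smoothing estimates for the Neumann heat semigroup (see [W1]) and its analyticity in $L^1$:
$$\|\nabla e^{\tau\Delta}g\|_p\le C\tau^{-\frac12-\frac1q+\frac1p}\|g\|_q\quad(1\le q\le p\le\infty),\qquad \|\Delta e^{\tau\Delta}g\|_1\le C\tau^{-1}\|g\|_1.\tag{2.2}$$
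Thus $v$ is bounded in $W^{1,3/2}$, and so $\|v\|_3+v(R,t)+\|\Psi\|_{C^1}\le C$.

The radial Green representation is
$$\Phi(r)=\int_\Omega G(\max\{r,|y|\})\,I_0(\min\{r,|y|\})\,u(y)\,dy,\qquad 2\pi G=K_0+\frac{K_1(R)}{I_1(R)}I_0,$$
where $I_j,K_j$ are the modified Bessel functions [MX, Lemma 2.3]. The function $G$ is positive and decreasing, and $G(r)=\frac1{2\pi}\ln\frac Rr+G_0+O(r^2\ell)$ for a constant $G_0$. Also $1\le I_0(r)\le1+Cr^2$. Put
$$M(r,t)=\int_{B_r}u,\qquad J(t)=\int u\,r^2\ell .$$
Then
$$cM(r')\ell(r')\le\Phi(r)\le C\ell(r)\qquad(r\le r'\le R),\tag{2.3}$$
$$\int u\Phi=\frac1{2\pi}\int M^2\frac{dr}r+G_0m^2+O(J).\tag{2.4}$$

**The tissue.** Since $\Psi_t=\Phi-v$,
$$(we^{-\Psi})_t=-(\Phi-\eta+\eta w)\,we^{-\Psi},\qquad w(r,t)\le Cw(r,s)\,e^{\int_s^t(\eta-\Phi(r,\tau))d\tau}\quad(0\le s\le t).\tag{2.5}$$

**The energy.** Put $z=ue^{-\xi w}$ and $\mu=\ln z-\chi v$, so that $u_t=\nabla\cdot(u\nabla\mu)$. Let
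$$F=\int u\ln u-\chi\int uv-\xi\int uw+\frac\chi2\int(|\nabla v|^2+v^2),\qquad D=\int u|\nabla\mu|^2+\chi\int v_t^2 .$$
Differentiation gives the known identity [JX]
$$F'+D=-\xi\int uw_t\le C\int uw(1+v).\tag{2.6}$$

**Radial identities.** Define
$$\rho=2\pi r^2u=rM_r,\qquad \tilde\rho=2\pi r^2z,\qquad f(M)=2M\Big(1-\frac M{m_c}\Big),\qquad Z=\int_{B_r}(v+v_t),$$
and $S=\int M\frac{dr}r=\int u\ln\frac Rr$. Note that $\rho\,\frac{dr}r=dM$. The second equation of (1.1) gives
$$2\pi rv_r=Z-M,\qquad |Z|\le Cr(1+\sqrt D).\tag{2.7}$$
Integrating by parts, we obtain
$$\int uv=m\,v(R)+\frac1{2\pi}\int M(M-Z)\frac{dr}r,\qquad \int u\ln u=\int(\rho\ln\rho+2M)\frac{dr}r-m\ln(2\pi R^2).\tag{2.8}$$
Consequently
$$F=\int u\ln u+\frac\chi{4\pi}\int(Z^2-M^2)\frac{dr}r+O(1),\tag{2.9}$$
$$F=\int\Big(\rho\ln\rho+f(M)+\frac\chi{4\pi}Z^2\Big)\frac{dr}r+O(1).\tag{2.10}$$
Differentiating $\tilde\rho$ and $\rho$ in $r$ and using (2.7) yields
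$$\tilde\rho(r)=\int_{B_r}z\Big(f'(M)+|x|\mu_r+\frac{\chi Z}{2\pi}\Big),\tag{2.11}$$
$$\rho(r)=f(M(r))+\int_{B_r}u\Big(|x|\mu_r+\xi|x|w_r+\frac{\chi Z}{2\pi}\Big).\tag{2.12}$$
If $w\le\theta$ in $B_r$, then $e^{-\xi\theta}u\le z\le u$ there, and (2.11) gives
$$\rho(r)\ge2M(r)\Big(e^{-\xi\theta}-\frac{M(r)}{m_c}\Big)-Cr(1+\sqrt D).\tag{2.13}$$
We also use the elementary inequality
$$\rho\ln\rho\ge\rho\ln g-g\qquad(\rho,g>0).\tag{2.14}$$

## 3. A scale-invariant Harnack inequality

Assume in this section that $u_0>0$. Constants may also depend on $\sup|x||\nabla\ln u_0|$. Extend $u,w,z$ to $t<0$ by their initial values. The mass is arbitrary.

**Proposition 3.** *There are $C>0$ and $\alpha\in(0,1)$ such that, for all $t<T$, $\tau>0$ and $r,r'\in(0,R]$,*
$$u(r,t)\le Cr^{-2},\qquad [z(\cdot,t)]_{C^\alpha([r/2,\,\min\{2r,R\}])}\le Cr^{-2-\alpha},\tag{3.1}$$
$$u(r,t-\tau)\le Cu(r',t)\Big[\Big(1+\frac\tau{r^2}\Big)\Big(1+\frac\tau{r'^2}\Big)\Big]^C\exp\Big(C\frac{(r-r')^2}{\tau}+C\tau\Big).\tag{3.2}$$

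For $w\equiv0$, the first bound is the endpoint of Winkler's planar estimate $u\le C_\delta r^{-2-\delta}$ [W3].

*Proof.* **Step 1: the drift.** For radial $g$ with $\|g\|_1\le1$, put $k_\tau=r\partial_re^{\tau\Delta}g=\frac1{2\pi}\int_{B_r}\Delta e^{\tau\Delta}g$. By (2.2),
$$|k_\tau|\le C\tau^{-1},\qquad \int|k_\tau|\,dr\le C\tau^{-1/2},\qquad |k_\tau|\le Cr\tau^{-3/2}.$$
Hence
$$\Big(\frac1{r_0}\int_0^{r_0}k_\tau^4\,dr\Big)^{1/4}\le C\min\{r_0^{-1/4}\tau^{-7/8},\ r_0\tau^{-3/2}\}.$$
The integral of the right side over $\tau>0$ is independent of $r_0$. So (2.1) gives
$$\frac1{r_0}\int_0^{r_0}|rv_r|^4\,dr\le C\qquad(0<r_0\le R).\tag{3.3}$$

**Step 2: removing the weight.** Let $\beta=e^{\xi w}$. Set $b=\chi v_r$ for $t>0$ and $b=\partial_r\ln z(\cdot,0)$ for $t\le0$. For both signs of $t$,
$$M_t=2\pi r\beta(z_r-bz).$$
Define a new coordinate $x\in[0,1]$ and a new unknown $\zeta$ by
$$\sigma(t)=\int_0^R\beta s\,ds,\qquad x=X(r,t)=\frac1{\sigma(t)}\int_0^r\beta s\,ds,\qquad \zeta(x,t)=2\pi\sigma(t)z(r,t).$$
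Then $M=\int_0^X\zeta\,dx$, and therefore, weakly for $t\in(-\infty,T)$,
$$\zeta_t=\partial_x\big(X_r^2\zeta_x-(bX_r+X_t)\zeta\big),$$
with zero flux at $x=1$. Reflect $\zeta$ evenly across $x=1$.

Since $1\le\beta\le e^{\xi K}$ and $|\beta_t|\le C(1+v)$, we have $X\asymp r^2$, $X_r\asymp r$, $\zeta\asymp u$ and $|X_t|\le C$. Rescale $x=r_0^2x'$ and $t=r_0^2t'$. On $\{x'\asymp1\}$ the equation becomes
$$\zeta_{t'}=(a'\zeta_{x'}-b'\zeta)_{x'},\qquad a'=(X_r/r_0)^2\asymp1,\qquad b'=bX_r+X_t.$$
By (3.3), $b'$ is bounded in $L^\infty_{t'}L^4_{x'}$, uniformly in $r_0$.

For nonnegative solutions of such equations, the interior supremum and Hölder norms are bounded by the $L^1$ norm on a larger cylinder, and the parabolic Harnack inequality holds. The constants depend only on the bounds for $a'$ and $b'$ (Aronson–Serrin [AS]). As $\int_0^1\zeta\,dx=m$, this proves (3.1).

Rescaling to smaller cylinders only decreases the norm of the drift. So there is $c_*>0$ such that
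$$u(r,t-h^2)\le Cu(r',t)\qquad\text{whenever }|r-r'|\le h\le c_*r.\tag{3.4}$$

**Step 3: chaining.** For a Lipschitz path $p:[0,\tau]\to(0,R]$ from $r$ to $r'$, define its action
$$\mathcal A=\int_0^\tau(\dot p^2+p^{-2})\,ds.$$
Split $[0,\tau]$ into at most $1+\mathcal A/a_0$ intervals of action at most $a_0<1$. On such an interval, of length $h^2$, we have $\operatorname{osc}p\le h$ and $h^2\le a_0\max p^2$. For small $a_0$, (3.4) applies on each interval. Thus $u(r,t-\tau)\le Ce^{C\mathcal A}u(r',t)$.

Take $p(s)=\sqrt{r^2+s}$ on the first third of $[0,\tau]$ and $p(s)=\sqrt{r'^2+\tau-s}$ on the last third. Interpolate linearly in between, and replace $p$ by $\min\{p,R\}$. Then
$$\mathcal A\le2\ln\Big(1+\frac\tau{r^2}\Big)+2\ln\Big(1+\frac\tau{r'^2}\Big)+\frac{3(r-r')^2}\tau+1+\frac\tau{R^2},$$
which gives (3.2). ∎

## 4. Boundedness under a local mass condition

In Sections 4 and 5 we shift the initial time slightly, so that $u_0>0$ and Proposition 3 applies. Constants may depend on the solution, but not on time. The next result contains Theorem 1 for $m<m_c$.

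**Proposition 4.** *Suppose that $M(r_0,t)\le(1-2\gamma)m_c$ on $[0,T)$ for some $r_0\in(0,R]$ and $\gamma>0$. Then $T=\infty$ and (1.2) holds.*

*Proof.* We may assume $\gamma\le e^{-\xi K}/2$.

**Step 1: coercivity.** We have $f(M)\ge4\gamma M$ on $(0,r_0)$. Using (2.14) with $g=(r/R)^\gamma$ in (2.10), we get
$$F\ge3\gamma S+\frac\chi{4\pi}\int Z^2\frac{dr}r-C.$$
So for large $C_0$, the function $\mathcal E=F+C_0\ge1$ satisfies, by (2.6)–(2.9),
$$\int u\ln u+\int|\nabla v|^2+\int uv\le C\mathcal E,\qquad \mathcal E'\le-D+C_1\mathcal E.\tag{4.1}$$

**Step 2: $\mathcal E$ is bounded.** Put $\delta_0=m_ce^{-\xi K}/2$ and choose $\theta>0$ with $e^{-\xi\theta}\ge1-\gamma$. With $c$ as in (2.3), choose $r_1\le r_0$ such that $c\delta_0\ell(r_1)\ge C_1+\eta$. Call a time *good* if $M(r_1,t)\le\delta_0$ or $w\le\theta$ on $B_{r_1}$.

At a good time, (2.13) gives $2\gamma M\le\rho+Cr(1+\sqrt D)$ on $(0,r_1)$. Integrating against $dr/r$ yields $S\le C(1+\sqrt D)$. By (3.1), $\int u\ln u\le C+2S$. Testing the signal equation with $v$ gives $F\le\int u\ln u-\frac\chi2\int vv_t$. Hence
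$$\mathcal E\le C(1+\sqrt D)\qquad\text{at good times}.\tag{4.2}$$

Let $\theta'=\theta e^{-\sup\Psi}$, with the supremum taken over space and time, and set
$$H(t)=\ln\max\Big\{\theta',\ \max_{r\le r_1}we^{-\Psi}\Big\}.$$
This function is bounded and locally Lipschitz, and $H'\le\eta$ a.e. by (2.5). At a time that is not good, the inner maximum exceeds $\theta'$, and $\Phi\ge C_1+\eta$ on $B_{r_1}$ by (2.3). So $H'\le-C_1$ at almost every such time.

Thus $(\ln\mathcal E+H)'\le0$ at almost every time that is not good. At almost every good time,
$$(\ln\mathcal E+H)'\le C_1+\eta-D/\mathcal E,$$
which is negative for large $\mathcal E$ by (4.2). Since $H$ is bounded, $\mathcal E$ is bounded.

**Step 3: regularity.** With $\beta=e^{\xi w}$ we have $(\beta z)_t=\nabla\cdot(\beta(\nabla z-\chi z\nabla v))$ and $|\beta_t|\le C(1+v)$. Testing with $pz^{p-1}$, $p\ge2$, gives
$$\frac d{dt}\int\beta z^p+\int|\nabla z^{p/2}|^2\le Cp^2\int z^p(1+v+|\nabla v|^2).\tag{4.3}$$
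The signal equation gives the standard inequality (see the proof of [MX, Lemma 2.7])
$$\frac d{dt}\int|\nabla v|^4+\int\big|\nabla|\nabla v|^2\big|^2+4\int|\nabla v|^4\le C\int u^2|\nabla v|^2 .$$
Add this to (4.3) with $p=2$. For any $\delta>0$, the right side is at most $\delta\int|\nabla v|^6+C_\delta\int z^3+C$.

By (4.1), the Gagliardo–Nirenberg inequality and its logarithmic version [BHN],
$$\int|\nabla v|^6\le C\int\big|\nabla|\nabla v|^2\big|^2+C,\qquad \int z^3\le\delta'\int|\nabla z|^2+C_{\delta'}\quad(\delta'>0).$$
Choosing first $\delta$ and then $\delta'$ small, we find that $y=\int\beta z^2+\int|\nabla v|^4$ satisfies $y'+cy\le C$.

So $1+v+|\nabla v|^2$ is bounded in $L^2$. Using $\|\phi\|_4\le C\|\phi\|_{H^1}^{3/4}\|\phi\|_1^{1/4}$ in (4.3), we obtain
$$\frac d{dt}\int\beta z^p+c\int\beta z^p\le Cp^8\Big(\int z^{p/2}\Big)^2 .$$
Moser–Alikakos iteration over $p=2^j$ bounds $\|u\|_\infty$. Then (2.1) and (2.2) bound $\|v\|_{W^{1,\infty}}$, and $T=\infty$. ∎

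## 5. The critical mass

Let $m=m_c$. Then $f(M)\ge\min\{M,m-M\}$ and $|f'|\le2$ on $[0,m]$. Put
$$Y=m-M,\qquad a(t)=Y(R/2,t),\qquad m_1=\int ur,\qquad m_2=\int ur^2 .$$
Note that $ca\le m_2\le J\le C\sqrt{m_2}\le C$. By Proposition 4, it suffices to prove $\inf_t a(t)>0$.

### Step 1. Consequences of the Harnack inequality

At any time $s$ there is a radius $r\ge\sqrt{m_2(s)/(2m)}$ with $u(r,s)\ge c\,m_2(s)$. So (3.2) provides $k,\Lambda_0\ge1$ such that
$$a(t)\ge c\,e^{-\Lambda_0(t-s)}m_2(s)^k\qquad(s+1\le t<T).\tag{5.1}$$
Taking $s=-1$ shows that $a$ is bounded below on bounded time intervals. Proposition 4 therefore excludes $T<\infty$.

Let $t\ge T_1>1$, with $T_1$ to be fixed, and let $s\in[t-T_1,t-1]$. By (5.1), $m_2(s)\le C(T_1)a(t)^{1/k}$. Hence $M(r',s)\ge m/2$ for
$$r'=\min\{R,\ r+C(T_1)a(t)^{1/(2k)}\}.$$
By (2.3) and (2.5), $w(r,t)\le C(T_1)(r')^{c(T_1-1)}$, with $c$ independent of $T_1$. Fix $T_1$ by $c(T_1-1)=8k$. Then
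$$w(r,t)\le C\big(r^4+a(t)^4\big)\qquad(t\ge T_1).\tag{5.2}$$

From here through Step 4, we consider only times $t\ge T_1$ with $m_2(t)\le\delta$, where $\delta$ is small. Constants do not depend on $\delta$.

For $r\le a$ we have $M\le m-a$ and $w\le Ca^4$. So (2.13) gives $\rho\ge aM/m-Cr(1+\sqrt D)$ there, and integration yields $S\le C(a^{-1}+\sqrt D)$. Together with (5.2), this shows
$$\int uw\le CJ,\qquad \int uw\ell\le CJ(1+\sqrt D).\tag{5.3}$$

### Step 2. Removing the slow modes from the energy

Let $\Lambda=\Lambda_0+1$ and $h=v-\Phi$, so that $v_t=-Ah$ and $\|h\|_2\le C$. Write $h=h_1+h_2$, where $h_1$ is the orthogonal projection onto the radial eigenfunctions of $A$ with eigenvalue at most $4\Lambda$. Put
$$\mathcal D=\int u|\nabla\mu|^2+\chi\|Ah_2\|_2^2,\qquad Q=\frac\chi2\langle Ah_2,h_2\rangle .$$
The function $h_1$ stays bounded in a finite-dimensional space of smooth radial functions, and $2\pi r\,\partial_rh_2=\int_{B_r}\Delta h_2$. Therefore
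$$
\begin{gathered}
|\partial_rh_1|\le Cr,\qquad |\partial_rh_2|\le C\sqrt{\mathcal D},\qquad \|h\|_\infty\le C(1+\sqrt{\mathcal D}),\\
D\le\mathcal D+C,\qquad 0\le Q\le\min\Big\{\frac{\mathcal D}{8\Lambda},\ C\sqrt{\mathcal D}\Big\}.
\end{gathered}\tag{5.4}
$$
By (2.3) and (2.7) we also have
$$Z=Z_0+2\pi rh_r,\qquad Z_0:=\int_{B_r}\Phi,\qquad cMr^2\ell\le Z_0\le Cr^2\ell.\tag{5.5}$$

Completing the square gives
$$F=\int u\ln z-\frac\chi2\int u\Phi+\frac\chi2\langle Ah,h\rangle.$$
The integral $\int\rho(\ln f(M)+1)\frac{dr}r=\int_0^m(\ln f+1)\,dM$ is a finite constant. By (2.4) and (2.8), there is thus a constant $F_*$ such that
$$E:=F-\frac\chi2\langle Ah_1,h_1\rangle-F_*=\mathcal H+Q+O(J),\tag{5.6}$$
where
$$\mathcal H=\int\Big(\rho\ln\frac{\tilde\rho}{f(M)}-\rho+f(M)\Big)\frac{dr}r.$$
Since $h_t=-Ah-A^{-1}u_t$,
$$\frac12\frac d{dt}\langle Ah_1,h_1\rangle=-\|Ah_1\|_2^2+\int u\nabla\mu\cdot\nabla h_1 .$$
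Using (2.6), $v\le C\ell+|h|$, (5.3), (5.4) and the boundedness of $J$, we get
$$E'\le-\mathcal D+C\sqrt{J\mathcal D}+CJ(1+\sqrt{\mathcal D})\le-\tfrac34\mathcal D+CJ.\tag{5.7}$$

### Step 3. An entropy estimate

We claim that
$$-CJ\le\mathcal H\le C\big(J+J^{1/3}\mathcal D^{2/3}\big).\tag{5.8}$$
The lower bound follows from $\rho\ln(\rho/f)-\rho+f\ge0$, which gives $\mathcal H\ge-\xi\int uw$.

For the upper bound, put $d=\tilde\rho-f(M)$. By (2.11) and (5.5),
$$d(r)=\int_{B_r}\Big[z\Big(|x|\mu_r+\chi|x|h_r+\frac{\chi Z_0}{2\pi}\Big)-(u-z)f'(M)\Big].\tag{5.9}$$
As $0\le u-z\le\xi uw$, it follows that $|d|\le d_0:=C(J+\sqrt{J\mathcal D})$. Let $q=\tilde\rho/f(M)$.

*The set $\{q\ge1/2\}$.* Here $f\le\rho/q$, so the integrand of $\mathcal H$ is at most
$$\rho(\ln q-1+1/q)\le C\rho\ln\big(1+(q-1)^2\big).$$
This set contributes at most
$$C\int_0^m\ln\big(1+d_0^2/f(M)^2\big)\,dM\le C\int_0^\infty\ln(1+d_0^2/M^2)\,dM\le Cd_0 .$$

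*The set $\{q<1/2\}$.* Here the integrand is at most $f(M)$. Fix $r$ in this set, and let $r_-\ge0$ be the last zero of $d$ before $r$. Put
$$W(r)=\int_{B_r}u\,(w+|x|^2),\qquad I=\int_{B_r\setminus B_{r_-}}u|x|^2,\qquad N=f(M(r))+W(r).$$
We have $f(M(r))\le2\big(d(r_-)-d(r)\big)$. Since $Z_0\ge0$, (5.9) and (5.4) give
$$N\le CW(r)+C\sqrt{\mathcal DI}.\tag{5.10}$$

For $s\in(r_-,r)$ we have $\tilde\rho<f$, and so
$$\frac d{ds}\big(s^2f(M(s))\big)=s(2f+f'\rho)\ge2s(f-\rho)\ge-2\xi s\rho w.$$
Integrating from $s$ to $r$ and using $\rho\le e^{\xi K}f$, we get $s^2\rho(s)\le Cr^2N$ on $(r_-,r)$.

For $\lambda>0$, split $I=\int_{r_-}^rs^2\rho\,\frac{ds}s$ according to whether $\ell(s)\le\lambda$ or $\ell(s)>\lambda$. This gives $I\le Cr^2N\lambda+J/\lambda$. Optimizing in $\lambda$ yields $I\le C(r^2NJ)^{1/2}$. Now (5.10) and Young's inequality give
$$f(M(r))\le CW(r)+Cr^{2/3}J^{1/3}\mathcal D^{2/3}.$$
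Integrate against $dr/r$. By (5.3),
$$\int W\frac{dr}r\le\int uw\ell+J\le C(J+\sqrt{J\mathcal D}).$$
Since $\sqrt{J\mathcal D}\le J+J^{1/3}\mathcal D^{2/3}$, this proves (5.8).

Combining (5.4) and (5.6)–(5.8), we find a constant $C_2$ such that
$$-CJ\le E\le C(1+\mathcal D^{2/3}),\qquad \max\{E',\ E'+\Lambda E\}\le-\tfrac12\mathcal D+C_2J.\tag{5.11}$$

### Step 4. A localized virial inequality

For $r_2\in(0,R)$, let
$$\varphi=(1-r^2/r_2^2)_+^2,\qquad \psi(r)=\int_0^rs\varphi(s)\,ds,\qquad V=\int u\psi.$$
Then $0\le V\le J$ and $V'=-\int ur\varphi\mu_r$. Write $u=z+(u-z)$, integrate by parts and use (2.7):
$$V'=\int u\big(f'(M)\varphi+r\varphi'\big)+\frac\chi{2\pi}\int z\varphi Z-\int(u-z)\big(f'(M)\varphi+r\varphi'+r\varphi\mu_r\big).$$
We estimate the three terms with constants independent of $r_2$. We take $\delta$ so small that $M(r_2/2)\ge m/2$.

Since $f(M)=2Y-2Y^2/m$, the first term equals
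$$\int Y(r\varphi''-\varphi')\,dr+\frac2m\int Y^2\varphi'\,dr .$$
On $(0,r_2)$ we have $r\varphi''-\varphi'=8r^3/r_2^4$ and $|\varphi'|\le4r/r_2^2$. As $Y$ is decreasing, $2\int Y^2r\,dr\le(\int Y\,dr)^2=m_1^2$. So the first term is at least
$$\tfrac18Y(r_2/2)-Cr_2^{-2}m_1^2 .$$

Both $M$ and $r^2\ell$ increase with $r$. Chebyshev's integral inequality therefore gives $\int_{B_{r_2/2}}uMr^2\ell\ge\frac m4\int_{B_{r_2/2}}ur^2\ell$. By (5.4) and (5.5), the second term is at least
$$c\int_{B_{r_2/2}}ur^2\ell-\frac{CJ}{\ell(r_2)}-Cm_1\sqrt{\mathcal D}.$$

By (5.2), the third term has absolute value at most $C(r_2^2+a^3)J+C(r_2^4+a^4)\sqrt{J\mathcal D}$.

The two positive contributions add up to at least $c_0J$, with $c_0>0$ independent of $r_2$. Thus
$$V'\ge c_0J-C\Big(\frac1{\ell(r_2)}+a^3\Big)J-\frac{Cm_1^2}{r_2^2}-C\big(m_1+(r_2^4+a^4)\sqrt J\big)\sqrt{\mathcal D}.$$
Moreover $m_1^2\le J\int u/\ell$, and both $a$ and $\int u/\ell$ tend to zero uniformly as $\delta\to0$.

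Put $\theta=c_0/(4C_2)$. Choose first $r_2$ small, and then $\delta\le m_2(T_1)$ small. Young's inequality gives
$$V'\ge\frac{c_0}2J-\frac\theta2\mathcal D.$$
By (5.11), the function $L=V-\theta E$ satisfies
$$L\le CJ,\qquad L'\ge0,\qquad L'+\Lambda L\ge\frac{c_0}4J\tag{5.12}$$
whenever $t\ge T_1$ and $m_2(t)\le\delta$.

### Step 5. Proof of Theorem 1

Let $t\ge T_1$, and let $s$ be the last time in $[T_1,t]$ with $m_2(s)\ge\delta$. Then (5.11) and (5.12) hold on $(s,t]$.

By (5.11), $E'\le C-cE_+^{3/2}$ on this interval. If $t\ge s+1$, this gives $E(s+1)\le C$, and hence $L(s+1)\ge-C$, uniformly in $s$. By (5.1) and (5.12), for $\tau\in[s+1,t]$,
$$\frac d{d\tau}\big(e^{\Lambda(\tau-s)}L(\tau)\big)\ge c\,e^{\Lambda(\tau-s)}a(\tau)\ge c\,\delta^ke^{\tau-s}.$$
So there is $T_2\ge1$, independent of $s$ and $t$, such that $t\ge s+T_2$ implies $L(s+T_2)\ge e^{-\Lambda T_2}$.

If $t\ge s+T_2$, the monotonicity of $L$ gives $J(t)\ge c$. Then $m_2(t)\ge c$, and $a(t+1)\ge c$ by (5.1). If $t<s+T_2$, then (5.1), applied from time $s$, gives $a(t+1)\ge c$ directly.

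Hence $\inf_ta(t)>0$, and Proposition 4 completes the proof. ∎

**Corollary 5.** *If $w_0\equiv0$ and $m=m_c$, then $u$ and $v$ converge uniformly to $m/|\Omega|$ as $t\to\infty$.*

*Proof.* By Theorem 1 and parabolic regularity, the orbit is precompact in $C^2$. Since $F'=-D$, every limit point is a steady state. For such a state, $u=me^{\chi v}/\int e^{\chi v}$, and $\phi=\chi v$ is a radial Neumann solution of
$$\Delta\phi-\phi+\lambda\frac{e^\phi}{\int e^\phi}=0$$
with $\lambda=8\pi$. By [WWY, Theorem 1.1], such solutions are constant for $0<\lambda\le8\pi$. ∎

## 6. Blow-up for arbitrary tissue data

Assume the hypotheses of Theorem 2. Constants now depend only on $R,\chi,\xi,\eta,m,B$, and all times are less than $\min\{1,T\}$. Put
$$\kappa=-f(m)=\frac{m(\chi m-8\pi)}{4\pi}>0 .$$

**Lemma 6.** *We have $-C\le w_r\le C/(r\ell(r))$. In case (b), $|w_r|\le C$.*

*Proof.* Let $\omega=we^{-\Psi}$. We have $-\Phi_r=M/(2\pi r)+O(1)$ and $\Psi_r=O(1)$. Differentiating (2.5) gives
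$$\omega_{rt}=-(\Phi-\eta+2\eta w)\omega_r+\omega\Big(\frac M{2\pi r}+O(1)\Big).$$
Solving this linear equation and using (2.5) again, we obtain
$$w_r(r,t)=O(1)+\frac{w(r,t)}{2\pi r}\int_0^te^{-\eta\int_s^tw\,d\tau}M(r,s)\,ds.\tag{6.1}$$
The last integral lies between $0$ and $n:=\int_0^tM(r,s)\,ds\le m$. By (2.3) and (2.5), $w\le Cw_0(r)e^{-cn\ell(r)}$. So $wn\le C/\ell$, and in case (b) also $wn\le Cr$. ∎

**Lemma 7.** *We have $-F\le\frac\kappa2\ln(1+D)+C$ and $-F(0)\ge\kappa\ln\frac1\varepsilon-C$.*

*Proof.* On $[0,m]$, let $g=\min\{|f|,\kappa+f\}$. This nonnegative function vanishes only at $0,m_c,m$, each time to first order, so $\ln g$ is integrable. Also $g-f\le\min\{\kappa,2f_-\}$, where $f_-=\max\{-f,0\}$. By (2.10) and (2.14),
$$-F\le C-\int_0^m\ln g\,dM+\int(g-f)(M)\frac{dr}r\le C+\int\min\{\kappa,2f_-(M)\}\frac{dr}r .$$
Since $\rho\ge0$, (2.12) gives
$$f_-(M(r))\le Cr(1+\sqrt D)+\xi\int_{B_r}u|x||w_r|.$$
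The integral of the last term against $dr/r$ is $\xi\int ur|w_r|\ln\frac Rr$, which is bounded by Lemma 6. Use this estimate for $r<R/(1+\sqrt D)$, and the bound $\kappa$ for larger $r$. This proves the first claim.

At $t=0$, (1.3) gives $Z=O(r)$ and $\int u_0\ln u_0\le2m\ln\frac1\varepsilon+C$. It also gives
$$\int_\varepsilon^RM^2\frac{dr}r\ge\int_\varepsilon^R\big(m^2-2m(m-M)\big)\frac{dr}r\ge m^2\ln\frac R\varepsilon-2mB.$$
The second claim follows from (2.9). ∎

In case (a) we must still control the production term in (2.6). We do this through a lower bound for $u$. The key point is that $\Delta v$ is less singular than $r^{-2}$ wherever $u\le1/r$.

**Lemma 8.** *In case (a), there are $\gamma\in(0,1)$ and $r_*>0$ with the following property. If $0<r_0\le r_*$, $t_0>0$ and $u(r_0,t_0)\le1/r_0$, then at $(r_0,t_0)$,*
$$-C\le r_0v_r\le Cr_0^\gamma,\qquad r_0^2\Delta v\le Cr_0^\gamma .$$

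*Proof.* Condition (a) implies $u_0>0$, and Proposition 3 holds with constants independent of $\varepsilon$. Extend $u$ by $u_0$ for $t<0$ and by zero outside $\Omega$. Let $\Gamma_\tau$ be the heat kernel of $\mathbb R^2$, and put
$$\tilde v(t)=\int_0^\infty e^{-\tau}\,\Gamma_\tau*u(t-\tau)\,d\tau .$$

Let $v^\circ$ be given by (2.1) with $g$ equal to the extended $u$. By (1.3), $v-v^\circ=e^{-tA}(v_0-A^{-1}u_0)$ has bounded Laplacian. The function $v^\circ-\tilde v$ solves $\phi_t=\Delta\phi-\phi$ in $\Omega\times(-\infty,T)$ and is bounded in $L^1$. By interior estimates and radial symmetry, $|\Delta(v-\tilde v)|\le C$ and $|(v-\tilde v)_r|\le Cr$ in $B_{R/2}$. So it suffices to treat $\tilde v$.

**Rescaling.** Set
$$U(y,\tau)=r_0^2u(r_0y,\ t_0-r_0^2\tau),\qquad e_1=(1,0),\qquad M_0=M(r_0,t_0).$$
Then $\int_{\mathbb R^2}U\,dy=m$ and $U(e_1,0)\le r_0$. Let $k_\tau(y)$ be either $(\partial_1\Gamma_\tau)(e_1-y)$ or $(\Delta\Gamma_\tau)(e_1-y)$. Then $r_0\tilde v_r$, respectively $r_0^2\Delta\tilde v$, equals
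$$M_0\int_0^\infty e^{-r_0^2\tau}k_\tau(0)\,d\tau+\int_0^\infty e^{-r_0^2\tau}\Theta(\tau)\,d\tau,\qquad \Theta(\tau)=\int_{\mathbb R^2}k_\tau U(\cdot,\tau)\,dy-M_0k_\tau(0).$$
For the gradient, the first integral lies in $[-\frac1{2\pi},0]$. For the Laplacian, it equals $r_0^2\int_0^\infty e^{-r_0^2\tau}\Gamma_\tau(e_1)\,d\tau\le Cr_0$. It remains to prove
$$\int_0^\infty|\Theta|\,d\tau\le Cr_0^\gamma.\tag{6.2}$$

**A crude bound.** By (3.1) and Lemma 6, $U(\cdot,\tau)$ is bounded in $C^\alpha(\{\frac12\le|y|\le2\})$. It has mass $m$, and $\int k_\tau\,dy=0$. Hence
$$|\Theta(\tau)|\le C\min\{\tau^{\alpha/2-1},\ \tau^{-3/2}\}.\tag{6.3}$$

**A small bound for $\tau\le1/r_0$.** Let $\omega(y)=\min\{1,|y|\}\,e^{-(|y|-1)^2/(8\tau)}$. By (3.2), there is an exponent $p$ such that
$$U(y,\tau)\le Cr_0(1+\tau)^p\omega(y)^{-p}.\tag{6.4}$$
Split $\mathbb R^2$ into $\{\omega\le\sigma\}$ and $\{\omega>\sigma\}$, where $\sigma=r_0^{1/(p+1)}$. Since $\int\omega\,dy\le C(1+\tau)$,
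$$\int_{\mathbb R^2}\omega U\,dy\le m\sigma+Cr_0\sigma^{-p}(1+\tau)^{p+1}\le C\sigma(1+\tau)^{p+1}.\tag{6.5}$$

Next we show that the mass in $B_1$ is almost constant. Put $h=\sqrt{r_0}$, and take a cutoff $\zeta$ equal to $1$ on $B_1$ and $0$ outside $B_{1+h}$, with $|\nabla^j\zeta|\le Ch^{-j}$. The equation for $u$, (3.3) and Lemma 6 give
$$\Big|\frac d{d\tau}\int_{\mathbb R^2}U\zeta\,dy\Big|\le\frac Ch\sup_{1\le|y|\le1+h}U(y,\tau).$$
(The left side vanishes when the original time is negative.) The supremum is always at most $C$. For $\tau\ge h^2$ it is at most $Cr_0(1+\tau)^p$, by (6.4). The annulus itself carries mass at most $Ch$. Therefore
$$\Big|\int_{B_1}U(\cdot,\tau)\,dy-M_0\Big|\le C\sqrt{r_0}\,(1+\tau)^{p+1}.\tag{6.6}$$

Now write
$$\Theta=\int_{B_1}(k_\tau-k_\tau(0))U\,dy+\int_{\mathbb R^2\setminus B_1}k_\tau U\,dy+k_\tau(0)\Big(\int_{B_1}U\,dy-M_0\Big).$$
We have $|k_\tau|+|\nabla k_\tau|\le C(1+\tau^{-3})e^{-(|y|-1)^2/(8\tau)}$. So the kernels in the first two integrals are bounded by $C(1+\tau^{-3})\omega$. By (6.5) and (6.6), for some $\gamma_1>0$,
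$$|\Theta(\tau)|\le Cr_0^{\gamma_1}(\tau+\tau^{-1})^C\qquad(\tau\le1/r_0).$$
Use this on $[r_0^{\gamma_2},r_0^{-\gamma_2}]$ with $\gamma_2>0$ small, and use (6.3) elsewhere. This proves (6.2). ∎

**Lemma 9.** *In case (a), let $L\ge1$. If $\varepsilon$ is small enough, depending also on $L$, then*
$$u\ge z\ge\lambda:=\frac{e^{-\xi K}}{2\varepsilon}\qquad\text{in }\overline{B_\varepsilon}\times[0,\min\{T,L\varepsilon^2\}).$$

*Proof.* Let $\underline z=\lambda(1+(r/\varepsilon)^\gamma)$. By (a) and (3.2), $u\ge c(L)\varepsilon^{-2}$ on the parabolic boundary of the cylinder. So $z>\underline z$ there for small $\varepsilon$.

Suppose that $z-\underline z$ first vanishes at $(r,t)$. Then $r\ne0$, because $z$ is $C^1$ and $\gamma<1$. At this point
$$z_t\le0,\qquad z_r=\underline z_r>0,\qquad \Delta z\ge\Delta\underline z,\qquad u\le2\lambda e^{\xi K}=\frac1\varepsilon\le\frac1r .$$
The equation for $z$ is
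$$z_t=\Delta z+(\xi w_r-\chi v_r)z_r-z\,(\chi\Delta v+\chi\xi w_rv_r+\xi w_t).$$

By Lemmas 6 and 8, $\xi w_r-\chi v_r\ge-Cr^{\gamma-1}$ and $\Delta v\le Cr^{\gamma-2}$. The product $w_rv_r$ is at most $Cr^{-1}\cdot r^{\gamma-1}$ if both factors are positive, and at most $Cr^{-1}$ if both are negative. Also $w_t\le\eta/4$. Since $r\le\varepsilon$, we obtain
$$0\ge z_t\ge\lambda r^{\gamma-2}\big(\gamma^2\varepsilon^{-\gamma}-C\big).$$
This is false for small $\varepsilon$. ∎

### Proof of Theorem 2

**Upper bound for $T$.** We work on $[0,\min\{T,L\varepsilon^2\})$, with $L$ to be chosen and $\varepsilon$ small depending on $L$. The constants below do not depend on $L$.

In case (a), put $S_2=\int_0^\varepsilon M^2\frac{dr}r$. By (2.7),
$$\frac{\chi M}{2\pi r}=\mu_r-(\ln z)_r+\frac{\chi Z}{2\pi r}.$$
Multiply by $M$ and integrate over $(0,\varepsilon)$. Lemma 9 gives $\int_0^\varepsilon r\mu_r^2\,dr\le C\varepsilon D$ and $z(\varepsilon,t)\ge1$. Hence
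$$\frac\chi{2\pi}S_2\le C\sqrt{\varepsilon DS_2}+\int_{B_\varepsilon}u\ln u+C\varepsilon(1+\sqrt D).$$
By (2.9) and $u\ln u\ge-1$,
$$\int_{B_\varepsilon}u\ln u\le F+\frac\chi{4\pi}S_2+C\ln\frac1\varepsilon .$$
So $S_2\le C(F_++\ln\frac1\varepsilon+\varepsilon D)$. By (2.7) and (2.8),
$$\int uv\le C\Big(F_++\ln\frac1\varepsilon+\varepsilon D+\sqrt D\Big).$$
For small $\varepsilon$, (2.6) now shows that $y=-F$ satisfies
$$y'\ge\frac D2-C\ln\frac1\varepsilon\qquad\text{as long as }y\ge0.\tag{6.7}$$

In case (b), take instead $y=-F-\xi\int uw$. Then $y'=D+\xi\int u\nabla\mu\cdot\nabla w$, and Lemma 6 gives (6.7) directly.

In both cases $y=-F+O(1)$. Lemma 7 gives
$$1+D\ge ce^{2y/\kappa},\qquad e^{2y(0)/\kappa}\ge c\varepsilon^{-2}.$$
For small $\varepsilon$, (6.7) therefore implies that $y$ is increasing and that $y'\ge ce^{2y/\kappa}$. Integrating,
$$0<e^{-2y(t)/\kappa}\le C\varepsilon^2-ct .$$
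So $\min\{T,L\varepsilon^2\}\le C_*\varepsilon^2$, with $C_*$ independent of $L$. Taking $L=C_*+1$ gives $T\le C_*\varepsilon^2$. In particular, $\|u(t)\|_\infty$ is unbounded as $t\to T$.

**Lower bound for $T$.** Let $t_1<T$ be the first time at which $\|u\|_\infty=2B\varepsilon^{-2}$. On $[0,t_1]$, (2.1) and (2.2) give
$$\|\nabla v\|_\infty\le C\int_0^\infty\min\{\varepsilon^{-2}\tau^{-1/2},\ \tau^{-3/2}\}\,d\tau\le\frac C\varepsilon .$$
Also $M/r\le C/\varepsilon$, so $\|\nabla w\|_\infty\le C/\varepsilon$ by (6.1). Duhamel's formula for $u$, with the dual of the $L^1$ gradient estimate in (2.2), yields
$$2B\varepsilon^{-2}=\|u(t_1)\|_\infty\le B\varepsilon^{-2}+C\sqrt{t_1}\,\varepsilon^{-3}.$$
Hence $T>t_1\ge c\varepsilon^2$. ∎
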